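\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\tilde N}
\newcommand{\ff}{\mathcal F}

\title{Fractionally colouring $K_8$-free graphs of maximum degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recently proved Borodin--Kostochka conjecture states that for $\Delta\geq 9$, every $K_\Delta$-free graph of maximum degree $\Delta$ is $(\Delta-1)$-colourable. For $\Delta=8$ this fails even fractionally, because of $C_5\boxtimes K_3$. We prove that this graph is the only fractional exception: every other connected $K_8$-free graph of maximum degree at most $8$ has fractional chromatic number at most $7$. The bound is sharp. It improves the bounds $8-0.1135$ of Edwards and King and $8-\frac18$ of Hu and Peng, and goes beyond the bound $8-\frac12$ that Edwards and King conjectured. The proof combines local search on squared weights with a lemma on stable transversals of large cliques.
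\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $N(v)$ and $\cN(v)$ for the open and closed neighbourhoods of $v$, and $X+v$ for $X\cup\{v\}$. For a function $h$ on vertices, $h(X)$ means $\sum_{v\in X}h(v)$. We write $x^+$ for $\max\{x,0\}$.

Borodin and Kostochka \cite{bk} conjectured that when $\Delta\geq 9$, excluding $K_\Delta$ saves one colour over Brooks' Theorem. Reed \cite{reed} verified this for very large $\Delta$. The full conjecture has just been proved by Wang \cite{wang} and by Rabern and Vlessis \cite{rv}:

\begin{theorem}\label{thm:bk}
For $\Delta\geq 9$, every $K_\Delta$-free graph of maximum degree at most $\Delta$ is $(\Delta-1)$-colourable.
\end{theorem}

The threshold $9$ is forced by Catlin's graph $M=C_5\boxtimes K_3$ \cite{catlin}, obtained from a five-cycle by substituting a triangle for each vertex. It is $8$-regular, has clique number $6$, and has fractional chromatic number $\chi_f(M)=\frac{15}{2}$.

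Below the threshold one can still save a fraction of a colour. King, Lu, and Peng \cite{klp} showed that for $\Delta\geq 4$, all but two connected $K_\Delta$-free graphs of maximum degree $\Delta$ satisfy $\chi_f\leq\Delta-\frac2{67}$. Edwards and King \cite{ek} improved this for $\Delta\geq 6$ and conjectured the bound $\Delta-\frac12$ for $\Delta\in\{6,7,8\}$. Hu and Peng \cite{hp} later replaced $\frac2{67}$ by $\frac18$. Table \ref{tab:1} lists what these results give when $\Delta=8$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|}
\hline
& lower bound on $8-\chi_f(G)$\\
\hline
King, Lu, and Peng \cite{klp} & $0.0298$\\
Edwards and King \cite{ek} & $0.1135$\\
Hu and Peng \cite{hp} & $0.125$\\
conjectured in \cite{ek} & $0.5$\\
\textbf{Theorem \ref{thm:main}}, for $G\not\cong M$ & $\mathbf{1}$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds for connected $K_8$-free graphs of maximum degree at most $8$.}\label{tab:1}
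\end{table}

We show that in degree eight a whole colour can be saved in every graph but one.

\begin{theorem}\label{thm:main}
Let $G$ be a connected $K_8$-free graph of maximum degree at most $8$. If $G\not\cong C_5\boxtimes K_3$, then $\chi_f(G)\leq 7$.
\end{theorem}

Equality holds whenever $G$ contains $K_7$, and also for $C_7\boxtimes K_3$, whose clique number is $6$. Thus the conjectured bound $\frac{15}{2}$ holds, exactly one connected graph attains it, and no value strictly between $7$ and $\frac{15}2$ occurs. Our proof does not use Theorem \ref{thm:bk}. Together the two theorems give:

\begin{corollary}
Let $\Delta\geq 8$ and let $G$ be a connected $K_\Delta$-free graph of maximum degree at most $\Delta$. Then $\chi_f(G)\leq\Delta-1$ unless $\Delta=8$ and $G\cong C_5\boxtimes K_3$.
\end{corollary}

We obtain no new bounds for $\Delta\leq 7$. Already for $\Delta=7$ there are several exceptions to the bound $\Delta-1$; in Section \ref{sec:future} we conjecture a complete list.

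\section{Weights in a minimum counterexample}\label{sec:weights}

Call a subgraph isomorphic to $K_8$ or $M$ an {\em obstruction}. In a graph of maximum degree at most $8$, every copy of $M$ is a component. So Theorem \ref{thm:main} says that every such graph with no obstruction has $\chi_f\leq 7$. Until Section \ref{sec:future}, let $G=(V,E)$ be a counterexample to this statement with as few vertices as possible. It is connected.

By linear programming duality, $\chi_f$ is the largest total weight of a nonnegative vertex weighting in which every stable set weighs at most $1$. Fix an optimal weighting $w$ of $G$. Then $w(V)=\chi_f(G)>7$, and $w$ is positive by the minimality of $G$. A stable set of weight $1$ is {\em tight}.

\begin{lemma}\label{lem:avg}
Every vertex lies in a tight set, and every tight set meets every closed neighbourhood. If $h:V\to\mathbb R$ satisfies $h(I)\geq m>0$ for every tight set $I$, then $h(V)>7m$.
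\end{lemma}
\begin{proof}
Tight sets are maximal because $w$ is positive. Let an optimal fractional colouring give weight $y_I$ to each stable set $I$. By complementary slackness it uses only tight sets and covers each vertex exactly once. Hence $h(V)=\sum_I y_Ih(I)\geq m\chi_f(G)>7m$.
\end{proof}

The next two lemmas supply the functions $h$ that we need.

\begin{lemma}\label{lem:common}
Let $S$ be a stable set, and let $Z$ be a set of vertices complete to $S$ such that $w(z)<w(v)+w(v')$ for all $z\in Z$ and all distinct $v,v'\in S$.
\begin{enumerate}
\item[(a)] If $S=\{v,v'\}$, then $h=\1_{\cN(v)}+\1_{\cN(v')}-\1_Z$ satisfies $h(I)\geq2$ for every tight set $I$, and $|Z|\leq3$.
\item[(b)] If $|S|=3$ and $Z$ is a clique, then $|Z|\leq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be tight and let $z\in I\cap Z$. At most one $v\in S$ has $\cN(v)\cap I=\{z\}$, since exchanging $z$ for two such vertices would increase the weight of $I$.

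For (a), the inequality $h(I)\geq 2$ is clear if $|I\cap Z|\neq1$, and follows from this observation if $|I\cap Z|=1$. Lemma \ref{lem:avg} gives $18-|Z|>14$. For (b), put $h=\sum_{v\in S}\1_{\cN(v)}-2\cdot\1_Z$. Here $|I\cap Z|\leq1$, so in the same way $h(I)\geq3$. Thus $27-2|Z|>21$.
\end{proof}

The following exchange argument is modelled on the treatment of weighted transversals by Aharoni, Berger, and Ziv \cite{abz}.

\begin{lemma}\label{lem:discount}
Let $A$ be a stable set. Let $h_0\geq0$ vanish on $A$ and satisfy $h_0(I)\geq m$ for every tight set $I$. For each $a\in A$ let $D_a\subseteq N(a)$ be a possibly empty clique of vertices of weight at most $w(a)$, and put
$$h=h_0+\sum_{a\in A}\1_{\cN(a)\setminus D_a}.$$
Suppose that $h(u)\geq1$ whenever $u\in D_a$ and $w(u)=w(a)$. Then $h(I)\geq m+|A|$ for every tight set $I$.
\end{lemma}
\begin{proof}
Choose a tight set $I$ minimizing $h(I)$ and, subject to this, maximizing $|I\cap A|$. It suffices to show that $I$ meets each set $\cN(a)\setminus D_a$. If it misses one, then $I\cap\cN(a)=\{u\}$ for some $u\in D_a$. The set $I-u+a$ is stable, so it is tight and $w(u)=w(a)$. Since $h(a)=1\leq h(u)$, this contradicts the choice of $I$.
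\end{proof}

Unless $h_0$ is specified, we apply this lemma with $h_0=0$ and $m=0$.

\begin{corollary}\label{cor:clique}
In any clique, all vertices but at most one have the maximum weight occurring in that clique. Vertices with the same closed neighbourhood have the same weight.
\end{corollary}
\begin{proof}
If $a$ had two adjacent neighbours lighter than $a$, we could take them as $D_a$, with $A=\{a\}$. Then $h(V)\leq7$, contrary to Lemma \ref{lem:avg}. If $\cN(u)=\cN(v)$ and $w(u)<w(v)$, then $u$ lies in no tight set, which is also contrary to Lemma \ref{lem:avg}.
\end{proof}

\section{The overall approach}\label{sec:approach}

We start from a count due to Fajtlowicz \cite{faj}. Given a maximum stable set $J$, let each $u\in J$ pay one unit to every vertex of $\cN(u)$, and a second unit to every $v$ with $\cN(v)\cap J=\{u\}$. Every vertex receives at least two units. The vertices paid twice by $u$ form a clique, so if there is no $K_6$ then $u$ pays at most $14$ units and $|V|\leq7|J|$. Berman \cite{berman} showed how to carry out counts of this kind with weights, by maximizing the sum of the squared weights.

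Cliques of size six and seven are too expensive for this count. However, a vertex of $J$ in such a clique can often be replaced by another vertex of the clique, and then it need not pay its outside neighbours in full. We exploit this in three steps:
\begin{enumerate}
\item Group the large cliques of $G$ into disjoint blocks.
\item Show that after inserting one or two vertices, we can choose new representatives of the blocks simultaneously.
\item Let each vertex of $J$ pay according to the cost of replacing it, and balance the accounts.
\end{enumerate}

Let $C$ be a clique of at least five vertices of equal weight, maximal with this property, and let $X$ be the set of vertices outside $C$ that are complete to $C$. By Corollary \ref{cor:clique}, $X$ is stable and its vertices are lighter than those of $C$. If $P=C\cup X$ has at least six vertices, we call it a {\em block}, with {\em core} $C_P=C$ and {\em tips} $X$. We write $w_P$ for the weight of a core vertex.

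A block is {\em small} if it has six vertices and {\em large} otherwise. A small block is a clique; it is {\em plain} if it has no tip. A neighbour of a vertex of $P$ is {\em external} if it lies outside $P$. A vertex of a small block has at most three external neighbours, and a core vertex of a large block has at most two.

\begin{lemma}\label{lem:structure}
The blocks of $G$ have the following properties.
\begin{enumerate}
\item[(i)] A vertex outside a block $P$ has at most three neighbours in $C_P$. If $x$ is a tip of $P$, it has at most two neighbours in $C_P+x$.
\item[(ii)] Every clique with at least six vertices lies in a block.
\item[(iii)] Every block satisfies $w(P)\leq7w_P$. If $P$ has five core vertices and two tips, then $w(P)\leq6w_P$.
\item[(iv)] No three vertices of a plain block have three common external neighbours.
\item[(v)] Distinct blocks are disjoint.
\end{enumerate}
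\end{lemma}

Part (iv) is where the graph $M$ appears. The proof of the lemma uses only Section \ref{sec:weights}, and we postpone it to Section \ref{sec:structure}.

\section{Choosing a vertex from every block}

Put $\sigma_P=1$ if the block $P$ has a tip, and $\sigma_P=2$ otherwise. A {\em list} for $P$ is a set $L_P\subseteq C_P$ that equals $C_P$ if $P$ is small and omits at most one vertex of $C_P$ if $P$ is large. In every case
\begin{equation}\label{eq:sizes}
|C_P|\geq\sigma_P+4\qquad\text{and}\qquad|L_P|\geq2\sigma_P+2.
\end{equation}
A {\em seed} is either a single vertex, or a pair of nonadjacent vertices $v,v'$ that have a common neighbour of weight less than $w(v)+w(v')$. The goal of this section is:

\begin{lemma}\label{lem:repair}
Let $S$ be a seed and let $\ff$ be a family of blocks disjoint from $S$, each with a list. Suppose no plain block of $\ff$ is contained in $N(S)$. Then there is a set $T$, consisting of one vertex from each list, such that $S\cup T$ is stable.
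\end{lemma}

\subsection{Counting blocked vertices}

Let $S$ be a seed or the empty set. A {\em selection} for $S$ is a set $A$ of core vertices, taken from distinct blocks disjoint from $S$, such that $S\cup A$ is stable. Given $S$ and $A$, a core vertex is {\em blocked} if it has an external neighbour in $S\cup A$, and is {\em free} otherwise. Let $e(P)$ be the number of blocked vertices of $C_P$ minus $\sigma_P$. Let $E(A)$ be the sum of $e(P)$ over the blocks meeting $A$.

\begin{lemma}\label{lem:sparse}
If $S$ is a seed then $E(A)\leq|S|$. If $S=\emptyset$ and $A\neq\emptyset$ then $E(A)<0$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:discount} with $m=|S|$. According to the size of $S$, let $h_0$ be zero, the indicator of the closed neighbourhood, or the function of Lemma \ref{lem:common}(a) with $|Z|=1$. Then $h_0(V)$ is at most $0$, $9$, or $17$, respectively.

For $a\in A\cap P$, let $D_a$ consist of the blocked vertices of $C_P$ together with one tip, if there is one. Since blocks are disjoint, $h\geq1$ on every blocked vertex. Also $|\cN(a)\setminus D_a|\leq7-e(P)$. Lemma \ref{lem:avg} now gives $h_0(V)+7|A|-E(A)>7(|S|+|A|)$, and the result follows since $E(A)$ is an integer.
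\end{proof}

The next lemma combines this with Haxell's alternating tree argument \cite{haxell95,haxell01}, which we include for completeness.

\begin{lemma}\label{lem:haxell}
Given any family of blocks and sets $L'_P\subseteq C_P$ with $|L'_P|\geq\sigma_P+3$, some stable set meets every $L'_P$.
\end{lemma}
\begin{proof}
Take a minimal family for which this fails, and let $L'_0$ be one of its sets. In this proof we consider only edges between different sets. Consider a stable transversal $T$ of the sets other than $L'_0$, together with a possibly empty sequence $z_1,\ldots,z_j$, such that, with $B_i=N(z_i)\cap T$:
\begin{itemize}
\item $B_i\neq\emptyset$;
\item $z_i$ lies in $L'_0$ or in a set meeting $B_1\cup\dots\cup B_{i-1}$;
\item $z_i$ has no neighbour in $B_r+z_r$ for any $r<i$.
\end{itemize}
The sets $B_i$ are disjoint, so there are finitely many choices. Take one for which $(|B_1|,\ldots,|B_j|,\infty)$ is lexicographically least. Put $B=\bigcup_iB_i$ and $Z=\{z_1,\ldots,z_j\}$.

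We claim that every vertex $z$ in $L'_0$ or in a set meeting $B$ has a neighbour in $B\cup Z$. Suppose not. Then $z$ has no neighbour in $T$, or we could append it to the sequence. Hence $z\notin L'_0$, and $z$ shares its set with some $b\in B_i$. Replace $b$ by $z$ in $T$ and discard $z_{i+1},\ldots,z_j$. This preserves $B_1,\ldots,B_{i-1}$ and shrinks $B_i$. If $B_i$ remains nonempty, we contradict our choice. Otherwise we repeat the replacement with $z_i$ in the role of $z$. The index decreases each time, so we eventually contradict our choice or obtain a full stable transversal. This proves the claim.

In particular $B\neq\emptyset$. At most $3|Z|\leq3|B|$ vertices have a neighbour in $Z$. So among the sets meeting $B$, at least $\sum\sigma_P$ vertices have a neighbour in $B$, the sum being over the blocks that meet $B$. Thus $E(B)\geq0$ for $S=\emptyset$, contrary to Lemma \ref{lem:sparse}.
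\end{proof}

\subsection{Absorbing the seed}

\begin{proof}[Proof of Lemma \ref{lem:repair}]
We run the argument first for $|S|=1$, so that this case is available when $|S|=2$. We grow a selection $A$ for $S$ from the lists. Call a block of $\ff$ {\em open} if it misses $A$. We maintain three conditions:
\begin{enumerate}
\item[(A)] $E(A)\geq0$.
\item[(B)] Every open block has a free core vertex.
\item[(C)] Any two open blocks satisfy $e(P)+e(P')\leq2$.
\end{enumerate}

Conditions (A) and (B) have two consequences, both obtained by adding free vertices to $A$ and applying Lemma \ref{lem:sparse}. First, every open block satisfies $e(P)\leq2-E(A)\leq2$. By (\ref{eq:sizes}) it therefore has at least $4-e(P)\geq2$ free core vertices, and a free vertex in its list. Second, if two open blocks violate (C), then their sets of free vertices are complete to each other.

\medskip\noindent{\bf The conditions hold for $A=\emptyset$.}
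Each vertex of $S$ has at most $\sigma_P+1$ neighbours in $C_P$, and $|C_P|>2\sigma_P+2$ unless $P$ is plain. With our hypothesis on plain blocks this gives (B). It also gives (C) when $|S|=1$.

Suppose $|S|=2$ and that $P,P'$ violate (C). Let $F,F'$ be their sets of free vertices, and fix $v\in S$. By the one-vertex case there is a selection $B$ for $\{v\}$ consisting of one vertex from each of $P$ and $P'$. If some vertex of $F$ has no external neighbour in $B$, use it as the vertex of $B$ in $P$. Now $B$ blocks all of $F$ or all of $F'$, so it blocks at least two vertices that are not neighbours of $v$. Lemma \ref{lem:sparse} for the seed $\{v\}$ gives
$$|N(v)\cap(C_P\cup C_{P'})|\leq\sigma_P+\sigma_{P'}-1.$$
Summing over $v\in S$ yields $e(P)+e(P')\leq\sigma_P+\sigma_{P'}-2\leq2$, a contradiction.

\medskip\noindent{\bf We can extend $A$ while some open block has $e(P)\geq0$.}
Choose an open block $P$ maximizing $e(P)$ and a free vertex $t\in L_P$. Adding $t$ preserves (A).

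Suppose that it destroys (B) at a block $P'$. Then $P'$ has at most three free vertices, so $e(P')\geq1$. By (C) and the choice of $P$, we have $e(P)=e(P')=1$. Thus $P'$ has exactly three free vertices, and they are the external neighbours of $t$. By Lemma \ref{lem:structure}(i), $P'$ has no tip, so it has three blocked vertices and is plain.

In this situation we try a free vertex $s$ of $P'$ instead of $t$. If $s$ also destroys (B), then by the same reasoning its three external neighbours are the free vertices of a single block. This block is $P$, because $s$ is adjacent to $t$. By Lemma \ref{lem:structure}(iv) this cannot happen for all three choices of $s$. So we can choose $P$ and $t$ so that (B) is preserved.

It remains to check (C). If $e(P)\geq1$, then $E(A+t)\geq1$, so afterwards every open block has $e\leq1$. Suppose $e(P)=0$ and that (C) fails afterwards for $P_1,P_2$. Since $t$ has at most three external neighbours, both blocks had $e=0$ before the step, and we may assume that $t$ newly blocks two vertices of $P_1$ and one vertex $u$ of $P_2$. Let $s\in C_{P_1}$ be free after the step. It is adjacent to all the remaining free vertices of $P_2$, of which there are at least three, so it is not adjacent to $u$. Then $A+s+u$ is a selection with $E(A+s+u)\geq3$, contrary to Lemma \ref{lem:sparse}.

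\medskip
When the process stops, each open block has at most $\sigma_P-1$ blocked vertices. By (\ref{eq:sizes}) its list has at least $\sigma_P+3$ free vertices, and Lemma \ref{lem:haxell} completes $A$ to the required set $T$.
\end{proof}

\section{A stable set and its prices}

Let $G^-$ be obtained from $G$ by deleting the tips of the large blocks. Fix $\Lambda>0$ with $\Lambda^2>\sum_{v\in V}w(v)^2$. Put $\lambda(v)=\Lambda$ on the cores of large blocks, and $\lambda(v)=w(v)$ elsewhere in $G^-$. Let $J$ be a stable set of $G^-$ maximizing $\sum_{u\in J}\lambda(u)^2$. By Lemma \ref{lem:haxell}, $J$ meets the core of every large block.

If $u\in J$ lies in a block $P$, its {\em mates} are the other vertices of $P$ in $G^-$. They are all adjacent to $u$. Each such $u$ will receive a number $c(u)\in[0,\lambda(u)]$. For every $u\in J$ and every neighbour $v$ of $u$ in $G^-$, define the {\em price}
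$$
p(u,v)=\begin{cases}
\lambda(u)&\text{if $u$ is in no block, or $v$ is a mate of $u$,}\\
\max\{c(u),w(v)\}&\text{if $u\in P$, $P$ is plain, $v\notin P$, and $|N(v)\cap P|=3$,}\\
c(u)&\text{otherwise.}
\end{cases}
$$
In the second case $w(v)\leq w(u)$ by Corollary \ref{cor:clique}, so $p(u,v)\leq\lambda(u)$ always. With sums over $u'\in(J\cap N(v))-u$, put
$$
b_u(v)=\sum_{u'}p(u',v),\qquad q_u(v)=\sum_{u'}p(u',v)^2,\qquad\gamma_u(v)=\lambda(v)^2-q_u(v).
$$

When $u$ is a core vertex, we order its mates in the core as $t_1,t_2,\ldots$ so that the numbers $b_i=b_u(t_i)$ are nonincreasing. When $u$ is a tip, we order its five mates so that the numbers
$$s_i=\min\left\{w(u)^2,\ \left(w(u)^2-\gamma_u(t_i)\right)^+\right\}$$
are nonincreasing. We require
$$
c(u)=\begin{cases}
\min\{\Lambda,b_2\}&\text{if $u$ is in a large block,}\\
\min\{w(u),b_1\}&\text{if $u$ is in the core of a small block,}\\
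\sqrt{s_1}&\text{if $u$ is the tip of a small block.}
\end{cases}
$$
The right-hand sides define a continuous map of the box $\prod_u[0,\lambda(u)]$ to itself, so these equations have a solution by Brouwer's fixed point theorem. Fix one.

Call $u$ {\em flexible} if it lies in a block $P$ and $c(u)<\lambda(u)$. In this case give $P$ the list $L_P=C_P-t_1$ if it is large, and $L_P=C_P$ if it is small. Since $q_u(t)\leq b_u(t)^2$, the definition of $c(u)$ ensures that
\begin{equation}\label{eq:list}
\lambda(u)^2-\lambda(t)^2+q_u(t)\leq c(u)^2\qquad\text{for all }t\in L_P-u.
\end{equation}
If $u\in J$ is not flexible, then all its prices equal $\lambda(u)$.

\begin{lemma}\label{lem:exchange}
\begin{enumerate}
\item[(a)] Every $v\in V(G^-)\setminus J$ satisfies $\lambda(v)^2\leq\sum_{u\in J\cap N(v)}p(u,v)^2$.
\item[(b)] If $v,v'$ are nonadjacent neighbours in $G^-$ of a vertex $u\in J$, then $\gamma_u(v)^++\gamma_u(v')^+\leq\lambda(u)^2$.
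\end{enumerate}
\end{lemma}
\begin{proof}
The same exchange proves first (a) and then (b). For (a), let $S=\{v\}$ and let $\Pi$ be the right-hand side. For (b), let $S=\{v,v'\}$ and $\Pi=\lambda(u)^2+q_u(v)+q_u(v')$; here (a) allows us to assume that $\gamma_u(v)$ and $\gamma_u(v')$ are both positive. In either case we must prove that $\sum_{x\in S}\lambda(x)^2\leq\Pi$. Let $\ff$ consist of the blocks that contain a flexible vertex and miss $S$, excluding in (b) any block containing $u$.

We check that Lemma \ref{lem:repair} applies in (b). A vertex of $S$ in a large block must be a mate of $u$, since otherwise its value of $\gamma_u$ would be at most zero. So if $w(v)+w(v')\leq w(u)$, then neither vertex is in a large block, and (b) is immediate. We may therefore assume that $S$ is a seed. Suppose a plain block of $\ff$ lies in $N(S)$. Then each vertex of $S$ has three neighbours in it, and so lies in no large block. The vertex $u'$ of $J$ in the plain block is adjacent to a vertex of $S$, say $v$. Now $p(u',v)\geq w(v)=\lambda(v)$, contradicting $\gamma_u(v)>0$.

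Let $T$ be given by Lemma \ref{lem:repair}. For $P\in\ff$, let $u_P$ and $t_P$ be the vertices of $J$ and $T$ in $P$. Start with $U=S$, and whenever some $u_P$ has an external neighbour in $U$, add $t_P$ to $U$. Let $\ff'$ be the set of blocks for which this happens. Since $S\cup T$ is stable, $t_P\neq u_P$ for $P\in\ff'$. Put $R=J\cap N(U)$ and $R_0=R\setminus\{u_P:P\in\ff'\}$. We claim that
\begin{equation}\label{eq:charge}
\sum_{x\in R_0}\lambda(x)^2+\sum_{P\in\ff'}c(u_P)^2\ \leq\ \Pi+\sum_{P\in\ff'}q_{u_P}(t_P).
\end{equation}
Indeed, for $P\in\ff'$ the vertex $u_P$ has an external neighbour in $U$, and so contributes at least $c(u_P)^2$ to the right-hand side. A vertex $x\in R_0$ either is not flexible, or has a mate in $S$, or is the vertex $u$ in (b). In each case it contributes at least $\lambda(x)^2$.

Combining (\ref{eq:charge}) with (\ref{eq:list}) gives
$$\sum_{x\in R}\lambda(x)^2\leq\Pi+\sum_{x\in U\setminus S}\lambda(x)^2.$$
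The set $(J\setminus R)\cup U$ is stable in $G^-$, so the left-hand side is at least $\sum_{x\in U}\lambda(x)^2$ by the choice of $J$. The lemma follows.
\end{proof}

\section{Proof of the main theorem}

Let $W$ be the set of vertices that lie neither in $J$ nor in a block whose core meets $J$. These vertices belong to $G^-$ and satisfy $\lambda=w$. Define the {\em deficit} of $v\in W$ as
$$\delta(v)=\Bigl(2w(v)-\sum_{u\in J\cap N(v)}p(u,v)\Bigr)^+.$$
Assign $v$ to a neighbour $u\in J$ maximizing $p(u,v)$; this price is positive by Lemma \ref{lem:exchange}(a). Let $Y_u$ be the set of vertices of positive deficit assigned to $u$.

For $v\in Y_u$ and $p=p(u,v)$, Berman's calculation \cite{berman} reads
$$\gamma_u(v)\geq w(v)^2-p\,b_u(v)\geq p\,(2w(v)-p-b_u(v))=p\,\delta(v).$$
Lemma \ref{lem:exchange}(a) gives $\gamma_u(v)\leq p^2$. Hence $\delta(v)\leq p$ and
\begin{equation}\label{eq:berman}
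\delta(v)^2\leq p(u,v)\,\delta(v)\leq\gamma_u(v)\leq p(u,v)^2.
\end{equation}

We now define the {\em load} $\ell(u)$ of $u\in J$, taking neighbourhoods in $G^-$. If $u$ is not a core vertex, then
$$\ell(u)=2w(u)+\sum_{v\in N(u)}p(u,v)+\delta(Y_u).$$
If $u$ is in the core of $P$, then
$$\ell(u)=2w(P)+\sum_{v\in N(u)\setminus P}p(u,v)+\delta(Y_u)-\sum_{t\text{ a mate of }u}b_u(t).$$
When the loads are added, the terms $p(u,v)$ with $v\notin W$ cancel. The prices and the deficit of each $v\in W$ add up to at least $2w(v)$, so
\begin{equation}\label{eq:total}
2w(V)\leq\sum_{u\in J}\ell(u).
\end{equation}
The next three lemmas show that $\ell(u)\leq14w(u)$ for every $u\in J$. In their proofs we scale all weights and prices so that $w(u)=1$, drop the subscript $u$, and write $c$ for $c(u)$.

\subsection{Vertices in no block}

\begin{lemma}\label{lem:ordinary}
If $u\in J$ lies in no block, then $\ell(u)\leq14w(u)$.
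\end{lemma}
\begin{proof}
We must show that $\delta(Y)\leq4$. By (\ref{eq:berman}) and Lemma \ref{lem:exchange}(b), the vector of deficits lies in the polytope
$$\mathcal Q=\{y\in[0,1]^Y:\ y_v+y_{v'}\leq1\text{ for all distinct nonadjacent }v,v'\}.$$
The extreme points of such a polytope have all coordinates in $\{0,\frac12,1\}$ \cite{nt}. Consider one, and let $K$ and $H$ be the sets on which it equals $1$ and $\frac12$. Then $K$ is a clique complete to $H$.

Every vertex of $Y$ weighs more than $\frac12$. If $z\in Y$ weighs more than $1$, then its neighbours in $Y$ have the same weight as $z$, by Corollary \ref{cor:clique}. So the weight hypothesis of Lemma \ref{lem:common} holds for any stable subset of $Y$ and its common neighbours in $Y+u$. Also $u$ lies in no $K_6$, by Lemma \ref{lem:structure}(ii). Consequently $|K|\leq4$, and:
\begin{itemize}
\item If $|K|=4$ then $H=\emptyset$.
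\item If $|K|=3$ then $H$ is stable, so $|H|\leq1$ by Lemma \ref{lem:common}(a).
\item If $|K|=2$ then $H$ contains no triangle. By Lemma \ref{lem:common} it contains neither an induced three-vertex path nor a stable triple. So $|H|\leq4$.
\item If $|K|\leq1$ then $|H|\leq8-|K|$.
\end{itemize}
Thus $|K|+\frac12|H|\leq4$ unless $|K|=1$ and $|H|=7$. If no extreme point is of this last kind, we are done.

Otherwise some vertex of $Y$ has the same closed neighbourhood as $u$. Corollary \ref{cor:clique} then gives $w(v)\leq1$ for all $v\in Y$. We claim that for nonadjacent $v,v'\in Y$ with $\delta(v)\geq\delta(v')$,
\begin{equation}\label{eq:34}
3\delta(v)+4\delta(v')\leq3.
\end{equation}
At any vertex of $Y$ we have $\delta=2w-1-b$ and $\gamma\geq w^2-b^2$. There are two cases. If $b\leq\frac45w$, then $\gamma\geq(w-\frac b2)^2=\frac14(1+\delta)^2$. If $b>\frac45w$, then $\delta<\frac15$, and since $b>\frac25$ and $1-b\geq\delta$, we have $\gamma\geq\delta+b(1-b)\geq\frac43\delta$.

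If $v$ is in the second case, (\ref{eq:34}) is trivial. If $v'$ is, then the left-hand side is at most $3\gamma(v)+3\gamma(v')\leq3$. If both are in the first case, then $(1+\delta(v))^2+(1+\delta(v'))^2\leq4$, and the Cauchy--Schwarz inequality gives $3(1+\delta(v))+4(1+\delta(v'))\leq10$. This proves (\ref{eq:34}).

Let $\psi(x)=\min\{\frac{7x}6,\frac{7x+1}8\}$. This is a concave increasing bijection of $[0,1]$, with $\psi(\frac37)=\frac12$. For $v,v'$ as above,
$$\psi(\delta(v))+\psi(\delta(v'))\leq\tfrac18+\tfrac7{24}\left(3\delta(v)+4\delta(v')\right)\leq1,$$
so the vector $(\psi(\delta(v)))_{v\in Y}$ lies in $\mathcal Q$. The convex function $\sum_v\psi^{-1}(y_v)$ is maximized at an extreme point, where it equals $|K|+\frac37|H|\leq4$. Hence $\delta(Y)\leq4$.
\end{proof}

\subsection{Vertices in blocks}

\begin{lemma}\label{lem:core}
If $u\in J$ lies in the core of a block $P$, then $\ell(u)\leq14w(u)$.
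\end{lemma}
\begin{proof}
The vertices of $Y$ are external neighbours of $u$. If $v\in Y$ is not adjacent to $t_i$, then Lemma \ref{lem:exchange}(b) gives $\gamma(v)\leq q(t_i)\leq b_i^2$. So by (\ref{eq:berman}),
\begin{equation}\label{eq:mate}
\delta(v)\leq b_i\qquad\text{whenever $v\in Y$ is not adjacent to $t_i$.}
\end{equation}
By Lemma \ref{lem:structure}(i), each $v\in Y$ is adjacent to at most $\sigma_P$ mates of $u$.

\medskip\noindent{\bf Case 1:} $P$ is large.

There are at most two external prices, and they total at most $b_1+b_2$. Also $|Y|\leq2$ and $2w(P)\leq14$. If $|C_P|\geq6$, then $u$ has at least $\sigma_P+4$ mates. By (\ref{eq:mate}) each deficit is then at most $b_4$, and we are done.

If $|C_P|=5$, then $\sigma_P=1$ and each deficit is at most $b_3$. We are done unless $|Y|=2$ and both vertices of $Y$ are adjacent to $t_4$. In that event $P$ has exactly two tips, so $2w(P)\leq12$. Each $v\in Y$ has $w(v)\leq1$ by Corollary \ref{cor:clique}, so $\delta(Y)\leq b_3+2$, which suffices.

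\medskip\noindent{\bf Case 2:} $P$ is plain.

We first show that the external prices total at most $2+c$. Each is at most $1$, so this is clear unless $u$ has three external neighbours, each with three neighbours in $P$. By Lemma \ref{lem:structure}(iv), two of them, say $v$ and $v'$, have different neighbourhoods $A$ and $A'$ in $P$. They are nonadjacent. Otherwise $v$ and a vertex of $A'\setminus A$ would have the four common neighbours $A+v'$, all of weight at most $1$, contrary to Lemma \ref{lem:common}(a).

Suppose $w(v)+w(v')>1$. Let $h_0$ be the function of Lemma \ref{lem:common}(a) with $Z=A\cap A'$. As $u\in A\cap A'$, there is a vertex $t\in P\setminus(A\cup A')$. Apply Lemma \ref{lem:discount} to $\{t\}$ with $D_t=A\cup A'$. The resulting function is at least $3$ on every tight set, while $h(V)\leq27-|A|-|A'|=21$. This contradicts Lemma \ref{lem:avg}. So $w(v)+w(v')\leq1$, and therefore $p(u,v)+p(u,v')\leq1+c$, as required.

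By (\ref{eq:mate}), each $v\in Y$ has deficit at most $b_3$, and at most $b_4$ unless it is adjacent to both $t_4$ and $t_5$. By Lemma \ref{lem:structure}(iv), at most two vertices of $Y$ are adjacent to both. Hence $\delta(Y)\leq b_2+b_3+b_4$, and $\ell(u)\leq12+(2+c)-b_1\leq14$.

\medskip\noindent{\bf Case 3:} $P$ is small and has a tip $x$.

The external prices total at most $3c$. Each $v\in Y$ has deficit at most $b_3$, and at most $b_4$ unless it is adjacent to $t_4$. If $v$ is adjacent to $t_4$, then it is not adjacent to $x$, so Lemma \ref{lem:exchange}(b) gives
$$\gamma(v)\leq\min\{1,\ 1-w(x)^2+b(x)^2\}\leq2-2w(x)+b(x).$$
By (\ref{eq:berman}) we also have $\delta(v)=c\,\delta(v)+(1-c)\delta(v)\leq\gamma(v)+1-c$. Since $|Y|\leq3$, it follows in all cases that
$$\delta(Y)\leq b_2+b_3+b_4+\left(3-2w(x)+b(x)-c\right).$$
As $2w(P)=10+2w(x)$, we obtain $\ell(u)\leq13+2c-b_1\leq13+c\leq14$.
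\end{proof}

\begin{lemma}\label{lem:tip}
If $u\in J$ is the tip of a small block $P$, then $\ell(u)\leq14w(u)$.
\end{lemma}
\begin{proof}
Each mate $t_i$ has price $1$, and by (\ref{eq:berman}) it contributes at most $1-s_i$ to $\delta(Y)$. Since $s_1=c^2$,
$$\ell(u)\leq12-(c^2+3s_4+s_5)+3c+\delta(Y\setminus P).$$
If $c=0$ then $Y\subseteq P$ and we are done, so assume $c>0$.

If $v\in Y\setminus P$ is not adjacent to $t_i$, then $c\,\delta(v)\leq\gamma(v)\leq s_i$ by (\ref{eq:berman}) and Lemma \ref{lem:exchange}(b). Each external neighbour of $u$ is adjacent to at most one mate. At most two of them are adjacent to $t_5$, since otherwise $\cN(u)=\cN(t_5)$, contrary to Corollary \ref{cor:clique}. So $\delta(Y\setminus P)\leq(2s_4+s_5)/c$, and it suffices to prove that
$$3c+\frac{2s_4+s_5}{c}\leq2+c^2+3s_4+s_5\qquad\text{for }0\leq s_5\leq s_4\leq c^2.$$
This is linear in $(s_4,s_5)$. At the corners $(0,0)$, $(c^2,0)$, and $(c^2,c^2)$ it becomes $(1-c)(2-c)\geq0$, $4c^2-5c+2\geq0$, and $5c^2-6c+2\geq0$. All three hold for $0<c\leq1$.
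\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eq:total}) and Lemmas \ref{lem:ordinary}, \ref{lem:core}, and \ref{lem:tip}, we have $2w(V)\leq14w(J)\leq14$. This contradicts $w(V)>7$.
\end{proof}

\section{The structure of blocks}\label{sec:structure}

It remains to prove Lemma \ref{lem:structure}. Restrictions of a similar kind for ordinary colouring appear in \cite{cr} and in \cite[Section 2]{wang}, from which we take the words core and tip. The reduction in part (iv), which deletes a clique and adds edges among its neighbours, is of the type used in \cite{ek} and \cite{cr}.

\subsection{Parts (i), (ii), and (iii)}

For (i), let $v\notin P$ have a neighbour in $C_P$, and choose $t\in C_P$ nonadjacent to $v$. Apply Lemma \ref{lem:discount} to $\{v,t\}$. Let $D_t$ consist of $N(v)\cap C_P$, together with the tip $x$ if one is given. If $v$ is adjacent to $x$, then $w(v)=w_P>w(x)$ by Corollary \ref{cor:clique}, and we put $D_v=\{x\}$. Otherwise put $D_v=\emptyset$. Lemma \ref{lem:avg} gives $|D_t|+|D_v|\leq3$, which is (i).

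For (ii), extend the heaviest vertices of the given clique to a maximal clique $C$ of equal weight. By Corollary \ref{cor:clique}, $|C|\geq5$ and at most one vertex $x$ of the given clique lies outside $C$. If $|C|=5$, then $x$ exists and is complete to $C$. If $|C|\geq6$, then $C$ is the core of a block, and by (i) this block contains $x$ if $x$ exists.

For (iii), Lemma \ref{lem:common}(a) with $Z=C_P$ shows that any two tips together weigh at most $w_P$. So the set $X$ of tips satisfies $w(X)\leq\frac12|X|w_P$ when $|X|\geq2$. We have $|P|\leq9$. Since $G$ is $K_8$-free, $|C_P|\leq7$, with equality only if $X=\emptyset$. Thus (iii) holds unless $|C_P|=6$, $|X|=3$, and $w(X)>w_P$.

In that case the core has no external neighbours, and the set $Z$ of external neighbours of the tips has at most six vertices. A tight set that misses $Z$ contains $X$, which is the unique heaviest stable subset of $P$. So for $x\in X$, every tight set meets $Z+x$. This contradicts Lemma \ref{lem:avg}.

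\subsection{Parts (iv) and (v)}

Suppose that (iv) fails for a plain block $P$. Write $P=A\cup B$, where $|A|=|B|=3$ and $A$ is complete to a set $Z=\{z_1,z_2,z_3\}$ outside $P$. By (i) there are no edges between $Z$ and $B$. By Corollary \ref{cor:clique}, $w(z_i)\leq w_P$.

Call a pair $(z,b)\in Z\times B$ {\em bad} if some component of $G-P-Z$ has neighbourhood exactly $\{z,b\}$ and contains all neighbours of $z$ and of $b$ outside $P$. Either member of a bad pair determines the component, and hence the other member. So the bad pairs form a matching, and we can label $B=\{b_1,b_2,b_3\}$ so that no pair $(z_i,b_i)$ is bad.

For any such labelling, construct $G'$ from $G-P$ by joining each $z_i$ to the external neighbours of $b_i$. No degree increases. Every new edge has exactly one end in $Z$, so every obstruction of $G'$ meets $Z$.

\medskip\noindent{\bf No $z_i$ lies in all obstructions of $G'$.}
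Otherwise the minimality of $G$ gives a stable set $I$ of $G'-z_i$ with
$$7w(I)\geq w(V)-w(P)-w(z_i)\geq w(V)-7w_P.$$
If $I$ contains some $z_j$, then $I+b_j$ is stable in $G$. If not, then $I+a$ is stable in $G$ for any $a\in A$. Either way $G$ has a stable set of weight at least $w(V)/7>1$, a contradiction.

\medskip\noindent{\bf Every obstruction $O$ of $G'$ contains at least two vertices of $Z$.}
Suppose $O$ meets $Z$ only in $z_i$. If $O\cong M$, then $O$ is a component of $G'$. The eight edges of $O$ at $z_i$ must consist of five old edges and three new ones, so $O-z_i$ shows that $(z_i,b_i)$ is bad.

If $O\cong K_8$, then $O-z_i$ is a clique of $G$ in which $z_i$ has at least four neighbours. By (ii) this clique lies in a block, and by (i) that block contains $z_i$. Thus in $G$ the vertex $z_i$ has at least six neighbours in $O-z_i$ and three more in $A$, which is impossible.

\medskip
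It follows that $G'$ has three obstructions meeting $Z$ in its three different pairs. They pairwise intersect. A copy of $M$ is a component containing no other obstruction, so all three are copies of $K_8$. Any two of them lie in a common closed neighbourhood, which has at most nine vertices. Hence they share the same six vertices $D$ outside $Z$, and $D\cup Z$ is a clique of $G'$.

In $G$, both $D$ and $Z$ are cliques, and for each $i$ every vertex of $D$ is adjacent to $z_i$ or to $b_i$. Each of $z_i$ and $b_i$ has room for only three neighbours in $D$, so their neighbourhoods partition $D$ into two triples. Every vertex of $P\cup Z\cup D$ now has eight neighbours in this set, and so this set is all of $V$.

In particular there are no bad pairs, and the conclusion holds for every labelling of $B$. That is, $N(z_i)\cap D=D\setminus N(b_j)$ for all $i$ and $j$. Therefore $G\cong M$. This contradiction proves (iv).

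For (v), suppose that distinct blocks $P$ and $P'$ share a vertex, and choose $6$-cliques $K\subseteq P$ and $K'\subseteq P'$ containing it. Then $|K\cup K'|\leq9$, so $|K\cap K'|\geq3$. Some vertex of $K\cap K'$ is in both cores, so $w_P=w_{P'}$. By the maximality of cores, there is a vertex $v\in C_{P'}\setminus C_P$. It is too heavy to be a tip of $P$, and it has at least three neighbours in $K$. By (i), $P$ has no tip and $|C_P\cap C_{P'}|\leq3$. By symmetry $P'$ has no tip. Now $P$ and $P'$ are intersecting cliques, so $|P\cup P'|\leq9$. Thus both are plain and they share exactly three vertices, contrary to (iv). This completes the proof of Lemma \ref{lem:structure}. \qed

\section{Further directions}\label{sec:future}

The natural next case is $\Delta=7$. Let $M_7$ be obtained from $M$ by deleting two nonadjacent vertices. It has maximum degree $7$, clique number $6$, and fractional chromatic number $\frac{13}2$.

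Further examples come from the reducers used in ordinary colouring \cite{mr}. To {\em expand} a vertex of degree six, replace it by a $K_5$ complete to three pairwise nonadjacent new vertices, and distribute its six edges among these three, two to each. In a fractional $6$-colouring the three vertices must receive the same colours, so expansion preserves the property $\chi_f>6$. It creates no vertex of degree six, so only finitely many graphs arise from $K_7$ and $M_7$ in this way.

\begin{conjecture}
A graph of maximum degree at most $7$ is fractionally $6$-colourable if and only if it has no subgraph obtained from $K_7$ or $M_7$ by zero or more expansions.
\end{conjecture}

Our proof does not reach this statement. For $\Delta=7$ the lists fall one vertex short of (\ref{eq:sizes}), and the analogue of Lemma \ref{lem:ordinary} appears to require exchanges that insert three vertices at once.

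\end{document}
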